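\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}

\theoremstyle{definition}
\newtheorem{prob}[thr]{Problem}

\numberwithin{equation}{section}

\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\ep{{\varepsilon}}
\def\Ex{{\mathbb E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The threshold of low-rank approximation in $\ell_p$]{Low-rank approximation in the $\ell_p$ operator norm has approximability threshold $n^{|1/p-1/2|}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well a polynomial-time algorithm can approximate an $n\times n$ matrix by a matrix of rank $k$ in the $\ell_p$ operator norm. Put $\gamma=|1/p-1/2|$. For every $p\neq2$, one can come within a factor $O(n^\gamma\log n)$ of the optimum, and the factor $n^{\gamma-\ep}$ is impossible unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The lower bound also holds for column subset selection. For the entrywise $\ell_p$ norm with $1\leqslant p<2$, we give a deterministic algorithm with factor $O(k^{2\gamma})$ at rank $k$ and factor $O(k^{\gamma+\ep})$ at rank $k+k^{1-\ep}$. The exponent $\gamma$ in the latter bound is again optimal.
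\end{abstract}

\maketitle

\section{Introduction}

For a matrix $M\in\mathbb{R}^{r\times c}$ and $1\leqslant p\leqslant\infty$, we write $\|M\|_p$ for the \textit{operator norm} of $M$ as a map from $\ell_p$ to $\ell_p$, and $|M|_p$ for the \textit{entrywise norm}, which is the $\ell_p$ norm of the list of entries. Thus $\|M\|_2$ is the spectral norm and $|M|_2$ is the Frobenius norm. The singular values are $\sigma_1(M)\geqslant\sigma_2(M)\geqslant\ldots$, continued by zeros, and we put
$$n=\max\{r,c\},\qquad \frac1p+\frac1{p'}=1,\qquad \gamma=\left|\frac1p-\frac12\right|.$$
Once a norm $\|\cdot\|$ is chosen, we consider the two quantities
\begin{equation}\label{eqdef}
\lambda_k(M)=\min_{\rank L\leqslant k}\|M-L\|,\qquad \delta_k(M)=\min_{S,A}\|M-SA\|,
\end{equation}
in which $S$ consists of $k$ columns of $M$ and $A\in\mathbb{R}^{k\times c}$. The first minimization is \textit{low-rank approximation}, and the second is the \textit{column subset selection} problem (CSSP). Clearly, $\lambda_k(M)\leqslant\delta_k(M)$.

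Shitov~\cite{Shi} proved that CSSP is NP-complete in the Frobenius norm, and he predicted the same hardness for the $\ell_p$ operator norms. For $p\neq2$ a more basic question arises, because the singular value decomposition (SVD) no longer solves even the first problem in~\eqref{eqdef}. How good a low-rank approximation can be found in polynomial time, by selecting columns or by any other means?

For the operator norm, the numbers $\lambda_k(M)$ are the \textit{approximation numbers} of $M$, the classical substitute for singular values outside Hilbert space. The truncated SVD is within a factor $n^{2\gamma}$ of the optimum. For $p=1$, the factor $O(\sqrt{n\log n})$ follows from the work of Varadarajan, Venkatesh, Ye, and Zhang~\cite{VVYZ} on Euclidean radii of point sets. For $p\notin\{1,2,\infty\}$, the norm itself is NP-hard to estimate within any constant factor~\cite{BV}.

The entrywise norms with $1\leqslant p<2$, which are used as measures of error robust to outliers, have a larger literature. The problem is NP-hard for $p=1$, see~\cite{GV}. Approximation algorithms were developed in~\cite{SWZ, CGK, Dan, MW, WY}, mostly by way of column subset selection. The best $k$ columns give the factor $(k+1)^{1/p}$, but they are found by exhaustive search~\cite{Dan}. In polynomial time, Mahankali and Woodruff~\cite{MW} obtain the factor $k^{\gamma}\operatorname{polylog}k$ with rank $k\operatorname{polylog}n$ and, for $p=1$, a factor $\operatorname{poly}(k)$ with rank $k$. Ban et al.~\cite{Ban} give an approximation scheme for fixed $k$, and they exclude constant factors for unbounded $k$ and $1<p<2$ under the Small Set Expansion hypothesis. See~\cite{ABH, Bha} for recent work on related problems.

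\section{The result}

We show that $\gamma$ is the right exponent for both families of norms. It is convenient to allow a small surplus in the rank of the output.

\begin{prob}\label{prob} (LOW-RANK APPROXIMATION, factor $\alpha$, excess $s$.)

\noindent Given: A rational $r\times c$ matrix $M$ and a positive integer $k$.

\noindent Find: A matrix $L$ with $\rank L\leqslant k+s$ and $\|M-L\|\leqslant\alpha\lambda_k(M)$.
\end{prob}

Similarly, to solve CSSP with factor $\alpha$ and excess $s$ is to find a matrix $S$ of at most $k+s$ columns of $M$ with $\min_A\|M-SA\|\leqslant\alpha\delta_k(M)$. We call a problem \textit{hard} if a randomized polynomial-time algorithm for it would imply $\mathrm{NP}\subseteq\mathrm{BPP}$. The exponent $p$ is a fixed rational number or $\infty$, and the constants in $O(\cdot)$ may depend on it.

\begin{thr}\label{throp}
Let $1\leqslant p\leqslant\infty$ and $p\neq2$. For the operator norm $\|\cdot\|_p$,

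\noindent (1) Problem~\ref{prob} with factor $O(n^\gamma\log n)$ and excess zero can be solved in randomized polynomial time;

\noindent (2) for every $\ep\in(0,\gamma)$, both Problem~\ref{prob} and CSSP are hard with factor $n^{\gamma-\ep}$, even if excess $n^{1-\ep}$ is allowed.
\end{thr}

\begin{thr}\label{threntry}
Let $1\leqslant p<2$. For the entrywise norm $|\cdot|_p$,

\noindent (1) for any given integer $0\leqslant s<k$, Problem~\ref{prob} with excess $s$ and factor $O\left(k^{2\gamma}(s+1)^{-\gamma}\right)$ can be solved in deterministic polynomial time;

\noindent (2) for every $\ep\in(0,\gamma)$, both Problem~\ref{prob} and CSSP are hard with factor $k^{\gamma-\ep}$, even if excess $k^{1-\ep}$ is allowed.
\end{thr}

In the entrywise $\ell_1$ norm, for example, we get the factor $O(k)$ with rank $k$ and the factor $O(\sqrt k)$ with rank $1.01k$. The same algorithm applies to the norm $\|M\|_{\infty\to1}=\max x^\top My$, where $x,y$ range over vectors of signs. This norm is within a factor of four of the \textit{cut norm} of Frieze and Kannan~\cite{FK}, and here rank $1.01k$ is enough for a constant factor.

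\begin{thr}\label{thrcut}
For the norm $\|\cdot\|_{\infty\to1}$ and any integer $0\leqslant s<k$, Problem~\ref{prob} with excess $s$ and factor $O(k/(s+1))$ can be solved in deterministic polynomial time.
\end{thr}

All the lower bounds come from one reduction, which is described in Section~\ref{secred} and analyzed in Sections~\ref{secyes} and~\ref{secno}. It does not use the PCP theorem. Sections~\ref{secop} and~\ref{secentry} contain the algorithms.

Call a set of vertices of a digraph \textit{closed} if no arc leaves it. A \textit{one-way bisection} is a closed set containing exactly half of the vertices. We reduce from the following problem, whose hardness is known~\cite{FY}; a proof is included for completeness.

\begin{lem}\label{lembis}
It is NP-hard to decide whether a digraph on $m$ vertices, where $m$ is a multiple of four, has a one-way bisection.
\end{lem}

\begin{proof}
We start from the question whether a graph with $g$ edges has a clique of size $h$, and we may assume $1\leqslant\binom h2\leqslant g$. Replace each vertex by a directed cycle of length $g+1$. Replace each edge by a new vertex with arcs to the cycles of its two ends. A clique of size $h$ exists if and only if this digraph has a closed set of size $t=h(g+1)+\binom h2$. Let $m_0\geqslant t$ be its number of vertices. Add two directed cycles of lengths $2m_0-t$ and $m_0+t$, and an arc from the second to the first. There are now $4m_0$ vertices. A closed set of size $2m_0$ must contain the first new cycle and avoid the second, so such sets correspond to the old closed sets of size $t$.
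\end{proof}

\section{The reduction}\label{secred}

Let $G$ be a digraph on $V=\{1,\ldots,m\}$, where $m$ is a multiple of four. We fix an even integer $\beta\geqslant100$ and assume that $m$ is sufficiently large in terms of $\beta$. Put
$$b=m^\beta,\qquad n=mb,\qquad k=n/2.$$
An $n\times n$ matrix is viewed as an $m\times m$ array of $b\times b$ blocks. The block $(i,j)$, and every position in it, is called \textit{active} if $i=j$ or $(i,j)$ is an arc of $G$. Let $\nu$ be the power of two with $m^2/2<\nu\leqslant m^2$. Making all random choices independently, we define

\noindent (1) the $n\times n$ matrix $Y$ with uniformly random entries $\pm b^{-1/2}$ at the active positions and zeros elsewhere,

\noindent (2) the $m\times m$ matrix $C$ with uniformly random entries in $\{1,\ldots,\nu\}$,

\noindent (3) the matrix $H=m^3\,C\otimes I_b+Y$,

\noindent (4) the matrix $\M=\M(G)=H^{-1}$ (or $\M=0$ if $H$ is singular).

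The matrix $\M$ is rational and can be computed in polynomial time. To illustrate the pattern, the digraph with arcs $(1,2)$, $(2,1)$, $(3,1)$, $(3,4)$ gives
$$
Y=\left(\begin{array}{cc|cc}
Y_{11}&Y_{12}&O&O\\
Y_{21}&Y_{22}&O&O\\\hline
Y_{31}&O&Y_{33}&Y_{34}\\
O&O&O&Y_{44}
\end{array}\right).
$$
The one-way bisection $\{1,2\}$ leaves the upper right $k\times k$ submatrix of $H$ free of random signs. The inverse of this submatrix is sparse, and it yields a sparse correction that brings the rank of $\M$ down to $k$. If there is no bisection, we will see that every such correction has an enormous entry or is almost as dense as a random matrix. The factor $n^\gamma$ is the ratio between the norms of a dense and a sparse correction.

\begin{thr}\label{thrred}
The following holds with probability $1-o(1)$ as $m\to\infty$.

\noindent (a) If $G$ has a one-way bisection, then there are a matrix $S$ of $k$ columns of $\M$ and a matrix $A$ such that $\|\M-SA\|_p\leqslant1$ for all $p\in[1,\infty]$.

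\noindent (b) If $G$ has no one-way bisection, then every real matrix $L$ of rank at most $k+b/4$ satisfies $n^{-1/p}|\M-L|_p\geqslant m^{-79}n^\gamma$ for all $p\in[1,2]$.
\end{thr}

Let us deduce the second parts of Theorems~\ref{throp} and~\ref{threntry}. Choose $\beta\geqslant80/\ep$, so that $n^\ep\geqslant m^{80}$ and $b/4\geqslant n^{1-\ep}$. Put $\bar p=\min\{p,p'\}$. Every $n\times n$ matrix $E$ satisfies
\begin{equation}\label{eqcomp}
n^{-1/\bar p}|E|_{\bar p}\leqslant\|E\|_p,
\end{equation}
because $\|E\|_p$ bounds the $\ell_p$ norm of each column and the $\ell_{p'}$ norm of each row. In case~(a), we thus have $\lambda_k\leqslant\delta_k\leqslant1$ for the operator norm, and $\lambda_k\leqslant\delta_k\leqslant n^{1/p}$ for the entrywise norm with $p<2$. So any of the algorithms in question would return a matrix $L$ of rank at most $k+b/4$ with
$$n^{-1/\bar p}|\M-L|_{\bar p}\leqslant n^{\gamma-\ep}\leqslant m^{-80}n^\gamma.$$
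The left-hand side is easy to evaluate, and in case~(b) it is at least $m^{-79}n^\gamma$. (If an algorithm for CSSP returns only $S$, we evaluate $\min_A|\M-SA|_{\bar p}$ by convex programming.) This decides the problem of Lemma~\ref{lembis} with bounded error.

\section{The proof. Part one}\label{secyes}

Here we check that $H$ is well conditioned and prove Theorem~\ref{thrred}(a).

\begin{lem}\label{lemcond}
Any fixed square submatrix $C'$ of $C$ is invertible and satisfies $|C'^{-1}|_2\leqslant2m$ with probability at least $1-2/m$. Moreover, with probability $1-o(1)$,
\begin{equation}\label{eqH}
H\mbox{ is invertible}\quad\mbox{and}\quad\|H\|_2\leqslant2m^6.
\end{equation}
\end{lem}

\begin{proof}
Fix all columns of $C'$ except one, which we call $y$, and take a unit vector $x$ orthogonal to the fixed columns. We have $|x_i|\geqslant m^{-1/2}$ for some $i$. Given the other entries of $y$, at most one value of $y_i$ makes $|\langle x,y\rangle|<1/(2\sqrt m)$. Hence, with probability at least $1-m/\nu$, every column of $C'$ is at distance at least $1/(2\sqrt m)$ from the span of the others. These distances are the reciprocals of the Euclidean norms of the rows of $C'^{-1}$, and the first claim follows.

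An $n\times n$ matrix with independent centered entries in $[-1,1]$ has spectral norm $O(\sqrt n)$ with probability $1-o(1)$, see~\cite[Theorem~4.4.5]{Ver}. So we may assume that $\|Y\|_2\leqslant m$ and $\sigma_m(C)\geqslant1/(2m)$. Then $\sigma_n(H)\geqslant m^2/2-m>0$, and $\|C\|_2\leqslant m^3$ gives $\|H\|_2\leqslant m^6+m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrred}(a)]
Fix a one-way bisection $Z$. Let $I$ be the set of the $k$ indices lying in the blocks of $Z$, and let $J$ be its complement. No position in $I\times J$ is active, so $H_{I,J}=m^3C'\otimes I_b$ with $C'=C_{Z,V\setminus Z}$. Assume the conclusions of Lemma~\ref{lemcond}. Let $E$ be the $n\times n$ matrix that equals $(H_{I,J})^{-1}$ on $J\times I$ and vanishes elsewhere. Each row and each column of $E$ has at most $m/2$ nonzero entries, all at most $2/m^2$ in absolute value. Thus $\|E\|_1\leqslant1$ and $\|E\|_\infty\leqslant1$, and $\|E\|_p\leqslant1$ for all $p$ by interpolation.

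Let $H_I$ consist of the rows of $H$ indexed by $I$. Both $H_I\M$ and $H_IE$ are equal to the corresponding rows of the identity matrix. Therefore the columns of $\M-E$ lie in the kernel of $H_I$. This kernel has dimension $k$, and it contains the $k$ independent columns of $\M$ indexed by $J$. Taking these columns for $S$, we get $\M-E=SA$ for some $A$.
\end{proof}

\section{The proof. Part two}\label{secno}

In this section $G$ has no one-way bisection, and $\rho=k+b/2$. We show that a fixed correction is extremely unlikely to bring $\M$ close to rank $\rho$, and then we take a union bound over sparse corrections. This follows the spirit of Valiant's counting argument for matrix rigidity~\cite{Val}. The probability estimate combines the relation between random determinants and matchings, due to Godsil and Gutman~\cite{GG}, with the concentration of a regularized determinant, as in~\cite{GZ, FRZ}.

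A \textit{matching} is a set of active positions with distinct rows and distinct columns.

\begin{lem}\label{lemmatch}
Let $0\leqslant a\leqslant\rho$ be an integer, $d=\rho-a$, and $\mu=\lceil5d/4+b/8\rceil$. After the deletion of any $a$ rows and any $a$ columns, there remain at least $\left(b/(8em^2)\right)^\mu$ matchings of size $\mu$.
\end{lem}

\begin{proof}
Suppose that $\ell$ rows and columns cover the remaining active positions. Together with the deleted ones, they cover all active positions, so they include all rows or all columns of each active block. Let $V_1\subseteq V$ index the block rows that are included entirely, and let $V_2$ index such block columns. Then
$$\ell\geqslant\max\{|V_1|b-a,0\}+\max\{|V_2|b-a,0\}.$$
The diagonal blocks are active, so $V_1\cup V_2=V$, whence $\ell\geqslant n-2a=2d-b$. If both sets had size at most $m/2$, they would be complementary. No arc goes from $V\setminus V_1$ to $V\setminus V_2$, so $V_2$ would be a one-way bisection. Hence one of the sets has size at least $m/2+1$, and $\ell\geqslant k+b-a=d+b/2$. Averaging the two bounds with weights $1/4$ and $3/4$ gives $\ell\geqslant\mu$.

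By K\H{o}nig's theorem, a matching of size $\mu$ remains. Suppose it has $\mu_{ij}$ positions in the block $(i,j)$. Permuting the columns that it uses within each block, we obtain
$$\prod_{i,j}\mu_{ij}!\geqslant\frac{\mu!}{m^{2\mu}}\geqslant\left(\frac{\mu}{em^2}\right)^\mu$$
distinct matchings. It remains to use $\mu\geqslant b/8$.
\end{proof}

We recall two standard facts. \textit{Mirsky's inequality} states that
$$\sum_j\left(\sigma_j(W)-\sigma_j(W')\right)^2\leqslant|W-W'|_2^2.$$
\textit{Talagrand's inequality}~\cite{Tal} implies that a convex $\Lambda$-Lipschitz function on a Euclidean space, evaluated at a uniformly random vector of signs, differs from its mean by $t$ or more with probability at most $K_1\exp(-K_2t^2/\Lambda^2)$. Here and below, $K_1,K_2,\ldots$ are positive absolute constants.

\begin{lem}\label{lemfixed}
For every fixed $F\in\mathbb{R}^{n\times n}$, the probability that $\sigma_{\rho+1}(F+Y)\leqslant m^{-21}$ is at most $K_3\exp(-K_4b^2/m^{41})$.
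\end{lem}

\begin{proof}
Write $W=F+Y$, $\sigma_j=\sigma_j(W)$, and $h_j=\sigma_j(F)$. Let $a$ be the number of indices $j\leqslant\rho$ with $h_j\geqslant m^2$, and take $d,\mu$ from Lemma~\ref{lemmatch}. We put $\theta=m^{-20}$ and study the random variable
$$f=\log\det\left(I_n+\theta^{-2}W^\top W\right)=\sum_{j=1}^n\log\left(1+\sigma_j^2/\theta^2\right).$$

\textit{Step 1: the mean of $e^f$ is large.} By the Cauchy--Binet formula, $e^f$ is the sum of $\theta^{-2|I|}(\det W_{I,J})^2$ over all pairs of index sets with $|I|=|J|$. Expand such a minor as a multilinear polynomial in the active entries of $Y$. Its monomials correspond to the matchings $T\subseteq I\times J$. Up to sign, the coefficient of $T$ is the minor of $F$ on the rows of $I$ and the columns of $J$ not used by $T$. Distinct monomials are orthogonal, and the monomial of $T$ has square $b^{-|T|}$. We keep only the terms with $|I|=a+\mu$ and $|T|=\mu$, and we apply Lemma~\ref{lemmatch} to get
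$$\Ex\, e^f\geqslant\theta^{-2(a+\mu)}(8em^2)^{-\mu}\sum_{|I_0|=|J_0|=a}(\det F_{I_0,J_0})^2.$$
The last sum is the $a$th elementary symmetric function of $h_1^2,\ldots,h_n^2$, so
\begin{equation}\label{eqlow}
\Ex\, e^f\geqslant\theta^{-2(a+\mu)}(8em^2)^{-\mu}(h_1\cdots h_a)^2.
\end{equation}

\textit{Step 2: if $\sigma_{\rho+1}\leqslant m^{-21}$, then $e^f$ is small.} The factors with $j>\rho$ contribute at most $(1+m^{-2})^n\leqslant e^b$ to $e^f$. For $j\leqslant\rho$, we use
$$1+\frac{\sigma_j^2}{\theta^2}\leqslant\frac{(\sigma_j+\theta)^2}{\theta^2}\leqslant\frac{\max\{h_j,m^2\}^2}{\theta^2}\exp\left(\frac{2|\sigma_j-h_j|+2\theta}{m^2}\right).$$
Mirsky's inequality gives $\sum_j|\sigma_j-h_j|\leqslant\sqrt n\,|Y|_2\leqslant m^{3/2}b$, and $n\theta\leqslant b$. So the product of the exponentials is at most $e^{2b}$, and
\begin{equation}\label{equp}
e^f\leqslant e^{3b}\,\theta^{-2\rho}\,m^{4d}(h_1\cdots h_a)^2.
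\end{equation}
Note that $d\leqslant4\mu/5$ and $b\leqslant8\mu$; in particular, $a+\mu-\rho=\mu-d\geqslant\mu/5$. The ratio of the right-hand sides of~\eqref{eqlow} and~\eqref{equp} is therefore at least
$$m^{8\mu}(8em^2)^{-\mu}m^{-4\mu}e^{-24\mu}=\left(\frac{m^2}{8e^{25}}\right)^\mu\geqslant e^{16\mu}\geqslant e^{2b}.$$
Thus the event in the lemma implies $f\leqslant\log\Ex\, e^f-2b$.

\textit{Step 3: $f$ is concentrated.} The derivative of $\varphi(x)=\log(1+x^2/\theta^2)$ grows from $0$ to $1/\theta$ on $[0,\theta]$ and then decreases to $0$. Let $\varphi_1$ agree with $\varphi$ on $[0,\theta]$ and continue linearly with slope $1/\theta$, and let $\varphi_2=\varphi_1-\varphi$. Both functions are convex, nondecreasing, and $(1/\theta)$-Lipschitz on $[0,\infty)$. Hence each sum $\sum_j\varphi_i(\sigma_j)$ is a convex function of $W$, and by Mirsky's inequality it is $(\sqrt n/\theta)$-Lipschitz in the Frobenius norm. As a function of the signs in $Y$, it has Lipschitz constant $\sqrt m/\theta=m^{41/2}$. Talagrand's inequality, applied to the two sums, gives
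$$\Pr\left(|f-\Ex f|\geqslant t\right)\leqslant K_3\exp(-K_4t^2/m^{41}).$$
Integrating this bound, we get $\log\Ex\, e^f\leqslant\Ex f+O(m^{41})\leqslant\Ex f+b$. By Step~2, the event in the lemma implies $f\leqslant\Ex f-b$, and we conclude by taking $t=b$.
\end{proof}

\begin{lem}\label{lemrigid}
Put $\eta=m^{-35}b^{-1/2}$ and $z=b^2/m^{42}$. With probability $1-o(1)$, for every $L$ of rank at most $k+b/4$, the matrix $\M-L$ has either an entry of absolute value greater than $n^2$, or at least $z$ entries of absolute value at least $\eta$.
\end{lem}

\begin{proof}
Consider the $n\times n$ matrices with entries in $\eta\mathbb{Z}\cap[-n^2,n^2]$ and with at most $z$ nonzero entries. Replace each of them by an invertible matrix at Frobenius distance at most $n\eta$, and call the resulting set $\N$. This set does not depend on $C$ or $Y$, and
$$|\N|\leqslant\left(n^2(2n^2/\eta+1)\right)^z=\exp\left(O(\beta b^2m^{-42}\log m)\right).$$
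We condition on $C$ and apply Lemma~\ref{lemfixed} to $F=m^3C\otimes I_b-N^{-1}$ for each $N\in\N$. By the union bound, with probability $1-o(1)$ we have both~\eqref{eqH} and
\begin{equation}\label{eqnet}
\sigma_{\rho+1}(H-N^{-1})>m^{-21}\quad\mbox{for all }N\in\N.
\end{equation}

Suppose that these conditions hold but some $L$ violates the lemma. Rounding the entries of $E=\M-L$ toward zero to multiples of $\eta$, we find $N\in\N$ with $|E-N|_2\leqslant2n\eta$. Since $\M-N=L+(E-N)$ and $\rank L\leqslant\rho-b/4$, we have
$$\sigma_{\rho+1}(\M-N)\leqslant\sigma_{b/4+1}(E-N)\leqslant\frac{2n\eta}{\sqrt{b/4}}=4m^{-34}.$$
So $\|(\M-N)x\|_2\leqslant4m^{-34}\|x\|_2$ for all $x$ in a subspace of dimension $n-\rho$. For such $x$, the vector $y=Nx$ satisfies
$$\|(H-N^{-1})y\|_2=\|Hy-x\|_2=\|H(N-\M)x\|_2\leqslant8m^{-28}\|x\|_2.$$
In particular, $\|x\|_2\leqslant2\|Hy\|_2\leqslant4m^6\|y\|_2$. The vectors $y$ also fill a subspace of dimension $n-\rho$, so $\sigma_{\rho+1}(H-N^{-1})\leqslant32m^{-22}$. This contradicts~\eqref{eqnet}.
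\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrred}(b)]
The first alternative of Lemma~\ref{lemrigid} gives $n^{-1/p}|\M-L|_p\geqslant n$. The second gives
\[n^{-1/p}|\M-L|_p\geqslant\eta\,(z/n)^{1/p}=m^{-35-43/p}\,b^{\gamma}\geqslant m^{-79}n^\gamma.\qedhere\]
\end{proof}

\section{The proof. Part three}\label{secop}

We turn to the algorithms. From now on $M$ is an arbitrary rational $r\times c$ matrix, $\tau=\lambda_k(M)$, and $M=L^*+E$ with $\rank L^*\leqslant k$ and $\|E\|=\tau$. The matrices $L^*$ and $E$ appear only in the analysis. If $\rank M\leqslant k$, we return $M$. Otherwise $\tau$ and all nonzero singular values of $M$ are at least exponentially small in a polynomial of the input length. Polynomially many digits therefore suffice for the convex programs and eigenvectors below, and we describe the algorithms in exact arithmetic. The output is rounded in factored form, which preserves the bound on its rank.

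This section proves Theorem~\ref{throp}(1). Since $\|M^\top\|_{p'}=\|M\|_p$, we may assume $p<2$. We first suppose $p>1$ and write $q=p'$. The convex program and the rounding in the next proof are those used for Euclidean subspace approximation in~\cite{VVYZ, DTV}. We add a comparison with the $\ell_p$ optimum and a step that discards bad directions.

\begin{lem}\label{lemstep}
Let $X\subseteq\mathbb{R}^r$ be a subspace of dimension $r-k-d$, where $d\geqslant1$. In randomized polynomial time, with failure probability at most $1/(10n)$, we can find a subspace $X'\perp X$ such that $d/4\leqslant\dim X'\leqslant d$ and
$$\|M^\top x\|_q\leqslant4\sqrt q\,\tau\|x\|_2\quad\mbox{for all }x\in X'.$$
\end{lem}

\begin{proof}
Let $M_1,\ldots,M_c$ be the columns of $M$, and let $\Pi_X$ be the orthogonal projection onto $X$. Consider the convex program
$$\mbox{minimize }\ \Phi(P)=\sum_j\left(M_j^\top PM_j\right)^{q/2}\quad\mbox{subject to }\ 0\preceq P\preceq I_r-\Pi_X,\quad\tr P=d.$$
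The kernel of $(L^*)^\top$ meets $X^\perp$ in dimension at least $d$. The orthogonal projection $P^*$ onto a $d$-dimensional subspace of this intersection is feasible, and $M^\top P^*=E^\top P^*$. Let $\xi$ be a standard Gaussian vector and $\kappa=\Ex|\xi_1|^q$. As $\|E^\top\|_q=\tau$, we have
$$\kappa\,\Phi(P^*)=\Ex\|E^\top P^*\xi\|_q^q\leqslant\tau^q\,\Ex\|P^*\xi\|_q^q=\kappa\tau^q\sum_i(P^*_{ii})^{q/2}\leqslant\kappa\tau^qd.$$
So we can compute a feasible $P$ with $\Phi(P)\leqslant2d\tau^q$.

Write $P=\sum_i\pi_ix_ix_i^\top$ with orthonormal $x_i\in X^\perp$ and $0<\pi_i\leqslant1$. Collect the indices greedily into disjoint groups $T_1,\ldots,T_g$, each with total weight in $[1,2)$, until weight less than one is left. Then $d/2\leqslant g\leqslant d$. With independent random signs, the vectors
$$w_l=\Big(\sum_{i\in T_l}\pi_i\Big)^{-1/2}\sum_{i\in T_l}\pm\sqrt{\pi_i}\,x_i,\qquad l=1,\ldots,g,$$
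are orthonormal. Let $U$ be their span and $y_j=\Pi_UM_j$. By the inequalities of Minkowski and Khintchine,
$$\left(\Ex\|y_j\|_2^q\right)^{2/q}\leqslant\sum_l\left(\Ex|\langle w_l,M_j\rangle|^q\right)^{2/q}\leqslant q\,M_j^\top PM_j.$$
By Markov's inequality, the best of $O(\log n)$ independent trials satisfies $\sum_j\|y_j\|_2^q\leqslant4q^{q/2}d\tau^q$ with the required probability.

The last sum is the trace of the operator $Q=\sum_j\|y_j\|_2^{q-2}y_jy_j^\top$ on $U$. Let $X'$ be spanned by eigenvectors for its $\lceil g/2\rceil$ smallest eigenvalues. Every unit vector $x\in X'$ satisfies
$$\|M^\top x\|_q^q=\sum_j|\langle y_j,x\rangle|^q\leqslant x^\top Qx\leqslant\frac{2\tr Q}{g}\leqslant16q^{q/2}\tau^q,$$
and $16^{1/q}\leqslant4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{throp}(1)]
Start with $X=0$, and replace $X$ by $X\oplus X'$ as long as $\dim X<r-k$. Each step removes at least a quarter of the deficit $d$, so we stop after $t=O(\log n)$ steps. The final $X$ is an orthogonal sum of $t$ subspaces from Lemma~\ref{lemstep}, whence $\|M^\top x\|_q\leqslant4\sqrt{qt}\,\tau\|x\|_2$ on $X$. We return $L=(I_r-\Pi_X)M$, which has rank at most $k$. Since $\|\Pi_Xx\|_2\leqslant\|x\|_2\leqslant n^\gamma\|x\|_q$ for all $x\in\mathbb{R}^r$,
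$$\|M-L\|_p=\|M^\top\Pi_X\|_q\leqslant4\sqrt{qt}\,n^\gamma\tau.$$
If $p=1$, we run this algorithm with $q=3+\lceil\log_2n\rceil$. The operator norms with exponents $1$ and $q/(q-1)$ differ by a factor of at most two, so the approximation factor is $O(\sqrt n\log n)$.
\end{proof}

\section{The proof. Part four}\label{secentry}

It remains to prove Theorems~\ref{threntry}(1) and~\ref{thrcut}. Let $1\leqslant p<2$. The algorithm rescales the rows and columns of $M$ and truncates the SVD, so the whole task is to find a good scaling.

A \textit{weighting} is a pair $w=(u,v)\in\mathbb{R}^r\times\mathbb{R}^c$ with $u_i\geqslant1/(2r)$, $v_j\geqslant1/(2c)$, $\sum u_i\leqslant1$, and $\sum v_j\leqslant1$. For an $r\times c$ matrix $Z$, let $Z[w]$ be the matrix with entries $Z_{ij}(u_iv_j)^{-\gamma}$. H\"older's inequality gives
\begin{equation}\label{eqholder}
|Z|_p\leqslant|Z[w]|_2.
\end{equation}
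Multiplication by contractions does not increase singular values. Hence, for $\kappa>0$,
\begin{equation}\label{eqmono}
w'\geqslant\kappa w\ \mbox{ coordinatewise implies }\ \sigma_j(Z[w'])\leqslant\kappa^{-2\gamma}\sigma_j(Z[w]).
\end{equation}

\begin{lem}\label{lemexist}
There is a weighting $w^*$ such that $\sigma_t(E[w^*])\leqslant3\,t^{1/p-1}|E|_p$ for all $t\geqslant1$.
\end{lem}

\begin{proof}
Assume $|E|_p=1$, and define $w^*=(u,v)$ and the numbers $\omega_{ij}$ by
$$2u_i=\frac1r+\sum_j|E_{ij}|^p,\qquad2v_j=\frac1c+\sum_i|E_{ij}|^p,\qquad\omega_{ij}=\frac{|E_{ij}|^p}{u_iv_j}.$$
The entries of $E[w^*]$ have absolute values $\omega_{ij}^{1/p}\sqrt{u_iv_j}$. Write $E[w^*]=E_1+E_2$, where $E_1$ retains the entries with $\omega_{ij}>t$. These entries are at most $t^{1/p-1}\omega_{ij}\sqrt{u_iv_j}$ in absolute value. Since $\sum_j\omega_{ij}v_j\leqslant2$ and $\sum_i\omega_{ij}u_i\leqslant2$, the Schur test with the vectors $(\sqrt{u_i})$ and $(\sqrt{v_j})$ shows that $\|E_1\|_2\leqslant2t^{1/p-1}$. Further, $\sum\omega_{ij}u_iv_j=1$ implies $|E_2|_2^2\leqslant t^{2/p-1}$, so $\sigma_t(E_2)\leqslant|E_2|_2/\sqrt t\leqslant t^{1/p-1}$.
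\end{proof}

The weighting $w^*$ depends on the unknown $E$. The next lemma finds a substitute for it by minimizing a volume, in analogy with the maximal volume principle of~\cite{GT}. The convexity of the spectral norm under diagonal scaling is well known, see~\cite{SO}.

\begin{lem}\label{lemvol}
Given an integer $t\geqslant1$, we can compute in deterministic polynomial time a weighting $w$ such that, for every weighting $w^*$,
$$\sigma_{k+t}(M[w])\leqslant2e\left(1+\frac kt\right)^{2\gamma}\Bigg(\prod_{j=1}^t\sigma_{k+j}(M[w^*])\Bigg)^{1/t}.$$
\end{lem}

\begin{proof}
We may assume $k+t\leqslant\rank M$. Put $\Psi(w)=\sigma_1(M[w])\cdots\sigma_{k+t}(M[w])$. This is the spectral norm of the $(k+t)$th compound matrix of $M[w]$. For any matrix $B$ and positive diagonal matrices $D_1,D_2$, the product $(D_1^{-1}BD_2^{-1})^\top(D_1BD_2)$ is similar to $B^\top B$, so
$$\|B\|_2^2\leqslant\|D_1^{-1}BD_2^{-1}\|_2\,\|D_1BD_2\|_2.$$
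Applied to compound matrices, this shows that $\log\Psi$ is convex in the variables $\log u_i$, $\log v_j$. In these variables, the weightings form a convex body of polynomial diameter that contains a cube of constant side, and $\log\Psi$ has a polynomial Lipschitz constant by~\eqref{eqmono}. We can evaluate $\Psi$ from the SVD of $M[w]$. So the ellipsoid method finds $w$ with $\Psi(w)\leqslant2\min\Psi$.

Let $\kappa=t/(k+t)$ and $w'=(1-\kappa)w+\kappa w^*$. We use~\eqref{eqmono} to compare the first $k$ singular values of $M[w']$ with those of $M[w]$, and the next $t$ with those of $M[w^*]$:
$$\frac{\Psi(w)}2\leqslant\Psi(w')\leqslant(1-\kappa)^{-2\gamma k}\kappa^{-2\gamma t}\prod_{j=1}^k\sigma_j(M[w])\prod_{j=1}^t\sigma_{k+j}(M[w^*]).$$
After the first $k$ singular values of $M[w]$ are canceled, the left-hand side is at least $\sigma_{k+t}(M[w])^t/2$. Since $2\gamma\leqslant1$ and $(1-\kappa)^{-k}=(1+t/k)^k\leqslant e^t$, the lemma follows by taking $t$th roots.
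\end{proof}

\begin{proof}[Proof of Theorem~\ref{threntry}(1)]
Take $w^*$ from Lemma~\ref{lemexist}. As $\rank L^*\leqslant k$, we have $\sigma_{k+j}(M[w^*])\leqslant\sigma_j(E[w^*])\leqslant3\tau j^{1/p-1}$. For each $i\geqslant0$ with $t_i=2^i(s+1)\leqslant k$, let $w_i$ be the weighting given by Lemma~\ref{lemvol} for $t=t_i$. Using $t!\geqslant(t/e)^t$ and $1/p-1-2\gamma=-1/p$, we get
\begin{equation}\label{eqscale}
\sigma_{k+t_i}(M[w_i])=O\left(\tau k^{2\gamma}t_i^{-1/p}\right).
\end{equation}
Let $w=\sum a_iw_i$ be the convex combination with $a_i$ proportional to $(i+1)^{-2}$, so that $a_i\geqslant(i+1)^{-2}/2$. We return the matrix $L$ for which $L[w]$ is the SVD of $M[w]$ truncated to rank $k+s$.

Write $R=M-L$, and denote by $\|Z\|_{(3k)}$ the Euclidean norm of the vector of the $3k$ largest singular values of $Z$. This is a norm on matrices. The $3k$ largest singular values of $R[w]$ are the numbers $\sigma_{k+t}(M[w])$ with $s<t\leqslant s+3k$. The last $t_i$ exceeds $k/2$, so each such $t$ belongs to some interval $[t_i,8t_i)$. By~\eqref{eqmono} and~\eqref{eqscale},
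$$\|R[w]\|_{(3k)}^2=O\Big(\tau^2k^{4\gamma}\sum_i(i+1)^4\,t_i^{-2\gamma}\Big)=O\left(\tau^2k^{4\gamma}(s+1)^{-2\gamma}\right).$$
Lemma~\ref{lemexist} also gives $\|E[w^*]\|_{(3k)}=O(\tau k^\gamma)$. The matrix $Z=R-E=L^*-L$ has rank at most $3k$. For $\bar w=(w+w^*)/2$, the bounds~\eqref{eqholder} and~\eqref{eqmono} therefore yield
$$|Z|_p\leqslant|Z[\bar w]|_2=\|Z[\bar w]\|_{(3k)}\leqslant2\|R[w]\|_{(3k)}+2\|E[w^*]\|_{(3k)}.$$
Since $s+1\leqslant k$, we conclude that $|R|_p\leqslant\tau+|Z|_p=O\left(\tau k^{2\gamma}(s+1)^{-\gamma}\right)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrcut}]
We use weightings with $\gamma=1/2$, and now $\tau=\|E\|_{\infty\to1}$. The Cauchy--Schwarz inequality gives $\|Z\|_{\infty\to1}\leqslant\|Z[w]\|_2$ for all $Z$ and $w$. Grothendieck's theorem in its factorization form (see~\cite{Pis}) provides probability vectors $u,v$ such that
$$|x^\top Ey|\leqslant2\tau\Big(\sum_iu_ix_i^2\Big)^{1/2}\Big(\sum_jv_jy_j^2\Big)^{1/2}\quad\mbox{for all }x,y.$$
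Averaging them with the uniform probability vectors, we get a weighting $w^*$ with $\sigma_{k+1}(M[w^*])\leqslant\|E[w^*]\|_2\leqslant4\tau$. Compute $w$ by Lemma~\ref{lemvol} with $t=s+1$, and let $L[w]$ be the SVD of $M[w]$ truncated to rank $k+s$. Then
\[\|M-L\|_{\infty\to1}\leqslant\sigma_{k+s+1}(M[w])\leqslant8e\left(1+\frac k{s+1}\right)\tau.\qedhere\]
\end{proof}

The three theorems are now proved. They determine the approximability of rank-$k$ approximation in every $\ell_p$ operator norm up to a factor $n^\ep$. They also confirm the hardness predicted in~\cite{Shi} for all $p\neq2$, with a polynomial gap and under randomized reductions. Some questions are left open. For the entrywise norms with excess zero, we only know that the best exponent lies between $\gamma$ and $2\gamma$. Our algorithms do not select columns, so we do not claim that the lower bounds are tight for CSSP. Finally, we do not know a deterministic version of the reduction.

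\begin{thebibliography}{99}

\bibitem{ABH} P. Anderson, A. Bakshi, S. B. Hopkins, Entrywise low-rank approximation and matrix $p\to q$ norms via global correlation rounding, preprint (2026), arXiv:2604.22699.

\bibitem{Ban} F. Ban, V. Bhattiprolu, K. Bringmann, P. Kolev, E. Lee, D. P. Woodruff, A PTAS for $\ell_p$-low rank approximation, \textit{Proc. SODA} (2019), arXiv:1807.06101.

\bibitem{BV} A. Bhaskara, A. Vijayaraghavan, Approximating matrix $p$-norms, \textit{Proc. SODA} (2011).

\bibitem{Bha} V. Bhattiprolu, Inapproximability of $L_1\to L_2$ subspace distortion, preprint (2026), arXiv:2611.22531.

\bibitem{CGK} F. Chierichetti, S. Gollapudi, R. Kumar, S. Lattanzi, R. Panigrahy, D. P. Woodruff, Algorithms for $\ell_p$ low-rank approximation, \textit{Proc. ICML} (2017), arXiv:1705.06730.

\bibitem{Dan} C. Dan, H. Wang, H. Zhang, Y. Zhou, P. Ravikumar, Optimal analysis of subset-selection based $\ell_p$ low-rank approximation, \textit{Proc. NeurIPS} (2019), arXiv:1910.13618.

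\bibitem{DTV} A. Deshpande, M. Tulsiani, N. K. Vishnoi, Algorithms and hardness for subspace approximation, \textit{Proc. SODA} (2011).

\bibitem{FY} U. Feige, O. Yahalom, On the complexity of finding balanced oneway cuts, \textit{Inform. Process. Lett.} 87 (2003).

\bibitem{FRZ} S. Friedland, B. Rider, O. Zeitouni, Concentration of permanent estimators for certain large matrices, \textit{Ann. Appl. Probab.} 14 (2004).

\bibitem{FK} A. Frieze, R. Kannan, Quick approximation to matrices and applications, \textit{Combinatorica} 19 (1999).

\bibitem{GV} N. Gillis, S. A. Vavasis, On the complexity of robust PCA and $\ell_1$-norm low-rank matrix approximation, \textit{Math. Oper. Res.} 43 (2018).

\bibitem{GG} C. D. Godsil, I. Gutman, On the matching polynomial of a graph, in \textit{Algebraic Methods in Graph Theory}, North-Holland, 1981.

\bibitem{GT} S. A. Goreinov, E. E. Tyrtyshnikov, The maximal-volume concept in approximation by low-rank matrices, \textit{Contemp. Math.} 280 (2001).

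\bibitem{GZ} A. Guionnet, O. Zeitouni, Concentration of the spectral measure for large matrices, \textit{Electron. Commun. Probab.} 5 (2000).

\bibitem{MW} A. V. Mahankali, D. P. Woodruff, Optimal $\ell_1$ column subset selection and a fast PTAS for low rank approximation, \textit{Proc. SODA} (2021), arXiv:2007.10307.

\bibitem{Pis} G. Pisier, Grothendieck's theorem, past and present, \textit{Bull. Amer. Math. Soc.} 49 (2012).

\bibitem{SO} R. S. Sezginer, M. L. Overton, The largest singular value of $e^XA_0e^{-X}$ is convex on convex sets of commuting matrices, \textit{IEEE Trans. Automat. Control} 35 (1990).

\bibitem{Shi} Y. Shitov, Column subset selection is NP-complete, preprint (2017), arXiv:1701.02764.

\bibitem{SWZ} Z. Song, D. P. Woodruff, P. Zhong, Low rank approximation with entrywise $\ell_1$-norm error, \textit{Proc. STOC} (2017), arXiv:1611.00898.

\bibitem{Tal} M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, \textit{Publ. Math. IH\'ES} 81 (1995).

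\bibitem{Val} L. G. Valiant, Graph-theoretic arguments in low-level complexity, \textit{Proc. MFCS} (1977).

\bibitem{VVYZ} K. Varadarajan, S. Venkatesh, Y. Ye, J. Zhang, Approximating the radii of point sets, \textit{SIAM J. Comput.} 36 (2007).

\bibitem{Ver} R. Vershynin, \textit{High-Dimensional Probability}, Cambridge University Press, 2018.

\bibitem{WY} D. P. Woodruff, T. Yasuda, New subset selection algorithms for low rank approximation: offline and online, \textit{Proc. STOC} (2023), arXiv:2304.09217.

\end{thebibliography}

\end{document}
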